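\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\lz}{\ell^2(\mathbb{Z})}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{A short proof of the limit theorem for heavy-tailed Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biswas and Sen proved that the empirical eigenvalue distribution of a symmetric Toeplitz matrix with i.i.d.\ entries of tail index $0<\alpha<2$ converges in law to an averaged spectral measure of a random operator $\Pi\Lambda\Pi$ on $\lz$. Here $\Pi$ is a projection and $\Lambda$ is diagonal. We give a short proof. It starts from an identity: already at finite size, the eigenvalue distribution is an averaged spectral measure of this form, with the same projection $\Pi$ and with samples of the symbol on the diagonal. The theorem then follows from the convergence in law of that diagonal. The proof uses neither the method of moments nor any approximation of the matrix, and it needs no balance condition between the two tails.
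\end{abstract}

\section{Introduction}

A symmetric Toeplitz matrix of size $N$ is built from only $N$ numbers, so most tools designed for matrices with independent entries do not apply to it. When these numbers are i.i.d.\ with finite variance, the eigenvalue distribution has a deterministic limit. The question was raised in \cite{Bai} and settled by moment computations in \cite{BDJ,HM}; see \cite{BV} for a recent alternative proof. The limit has a bounded density \cite{SV1}.

With infinite variance the outcome depends on the model. Wigner matrices still have a deterministic limit \cite{BG,BCC}, whereas circulant matrices have a random one \cite{BGHS}. Biswas and Sen \cite{BS} treated Toeplitz matrices and expressed the random limit through an operator on $\lz$. Their proof, the only one we know of, embeds the matrix in a circulant and passes to the Fourier basis. It then truncates the size of the entries, their number and the bandwidth, computes moments, and removes each truncation from both the matrix and the operator.

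In this article we show that the matrix need not be approximated. The limiting operator belongs to a family $\Delta(x)$ indexed by real sequences $x$, and every real symmetric Toeplitz matrix is the restriction of a member of this family to an invariant subspace. Spectral measures depend continuously on $x$. All that is left is a limit theorem for a scalar trigonometric polynomial.

We now fix the model. Let $(a_k)_{k\ge0}$ be i.i.d.\ real random variables with
\begin{equation}\label{eq:tail}
\P(|a_0|\ge t)=t^{-\alpha}\ell(t),\qquad t>0,
\end{equation}
where $0<\alpha<2$ and $\ell$ is slowly varying at infinity. Put
\[
q(s)=\inf\{t:\P(|a_0|\ge t)\le s\}\quad(0<s<1),\qquad c_N=q(1/N).
\]
We always take $N$ large enough that $c_N>0$. With $[N]=\{0,\dots,N-1\}$ and $b_k=a_k/c_N$, let
\[
T_N=(b_{|k-l|})_{k,l\in[N]},\qquad \mu_{T_N}=\frac1N\sum_{j\in[N]}\delta_{\lambda_j(T_N)},
\]
where the $\lambda_j(T_N)$ are the eigenvalues of $T_N$.

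To describe the limit, write $\TT=\R/\Z$ and let $\fF:\lz\to L^2(\TT)$ be the unitary map $(\fF v)(t)=\sum_kv_ke^{2\pi ikt}$. Let $(e_k)_{k\in\Z}$ be the standard basis of $\lz$ and $\cC$ its linear span. Inner products are linear in the second argument, and $A(k,l)=\langle e_k,Ae_l\rangle$. Define an orthogonal projection and a unit vector by
\[
\Pi=\fF^{-1}\1_{[0,1/2)}\fF,\qquad u=\sqrt2\,\Pi e_0 .
\]
Let $\cH$ be the Hilbert space of real sequences $x=(x_k)_{k\in\Z}$ with
\[
\|x\|_\cH^2=\sum_{k\in\Z}\frac{x_k^2}{1+k^2}<\infty .
\]
The entries $\Pi(k,l)=\int_0^{1/2}e^{2\pi i(l-k)t}\,dt$ are $O((1+|k-l|)^{-1})$. So for each $v\in\cC$ there is a constant $C_v$ with $|(\Pi v)_k|\le C_v(1+k^2)^{-1/2}$. For $x\in\cH$ we therefore obtain a symmetric operator $\Delta(x)=\Pi\,\diag(x)\,\Pi$ on $\cC$, which is linear in $x$ and satisfies
\begin{equation}\label{eq:bound}
\|\Delta(x)v\|_2\le C_v\|x\|_\cH,\qquad v\in\cC .
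\end{equation}
Let $\cH_0$ be the set of $x\in\cH$ for which $\Delta(x)$ is essentially self-adjoint on $\cC$. It contains all bounded sequences. For $x\in\cH_0$ we also write $\Delta(x)$ for the unique self-adjoint extension. This extension equals the adjoint, so its domain consists of all $v\in\lz$ that the matrix of $\Delta(x)$ sends into $\lz$. That is the domain used in \cite{BS}.

Take three independent sequences, indexed by $j\ge0$: the points $\Gamma_0<\Gamma_1<\cdots$ of a Poisson process of rate one on $(0,\infty)$, i.i.d.\ variables $\zeta_j$ uniform on $[0,1/2]$, and i.i.d.\ variables $U_j$ uniform on $\TT$. Set $\omega=(\Gamma_j,\zeta_j)_{j\ge0}$. The symbols $\P^\omega$ and $\E^\omega$ refer to integration over $(U_j)$ with $\omega$ held fixed. Define $\varrho=(\varrho_k)_{k\in\Z}$ by
\begin{equation}\label{eq:rho}
\varrho_k=2\sum_{j\ge0}\Gamma_j^{-1/\alpha}\cos\bigl(2\pi(U_j+k\zeta_j)\bigr).
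\end{equation}
By the law of large numbers, the next proposition applies to almost every $\omega$.

\begin{prop}\label{prop:limit}
If $\Gamma_j/j\to1$, then $\P^\omega$-almost surely the series \eqref{eq:rho} converges for every $k$, and $\varrho\in\cH_0$.
\end{prop}

Given a self-adjoint operator $A$ and a unit vector $v$, the spectral measure $\nu_{A,v}$ is the probability measure on $\R$ with Stieltjes transform $\langle v,(A-z)^{-1}v\rangle$. The limiting measure is
\[
\nu_\ct=\nu_\ct^\omega=\E^\omega\nu_{\Delta(\varrho),u}.
\]
We equip the set of probability measures on $\R$ with the topology of weak convergence.

\begin{theorem}[{Biswas and Sen \cite[Theorem 1.2]{BS}}]\label{thm:main}
Let $0<\alpha<2$ and assume \eqref{eq:tail}. Then $\mu_{T_N}$ converges in law to $\nu_\ct$. That is,
\[
\lim_{N\to\infty}\E\phi(\mu_{T_N})=\E\phi(\nu_\ct)
\]
for every bounded continuous function $\phi$ on the probability measures on $\R$.
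\end{theorem}

In \cite{BS} it is also assumed that $\P(a_0\ge t)/\P(|a_0|\ge t)$ has a limit. We do not need this, because our argument works whatever the signs of the entries are.

\subsection{Sources of the argument}

The limiting object is due to Biswas and Sen. We also keep three devices from their proof: ranking the entries by size, producing the phases $U_j$ from Weyl's criterion, and passing from convergence on $\cC$ to convergence of resolvents. No result of \cite{BS} is assumed.

The step we believe to be new is the identity in Proposition~\ref{prop:identity}, with the reduction that it allows. Its closest predecessor is the representation of a Toeplitz matrix as a product $PDP$ of $2N\times2N$ matrices by Sen and Vir\'ag \cite{SV1,SV2}. Their projection $P$ depends on $N$, and $\Pi$ appears in \cite{SV2} as its limit. The general plan of writing an eigenvalue distribution as an averaged spectral measure and then taking a limit of operators is familiar from \cite{BCC}.

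Evaluating a random trigonometric polynomial at a uniform point goes back to Salem and Zygmund \cite{SZ}, and Angst and Poly \cite{AP} study it in a window of size $1/N$ around that point. For heavy tails, one-point analogues of Proposition~\ref{prop:symbol} appear in \cite{FL,Kni}. Lemma~\ref{lem:coupling} is a version of the order statistics coupling of LePage, Woodroofe and Zinn \cite{LWZ}. Lemma~\ref{lem:sa} is an instance of the principle that a finite trace forces symmetric operators to be essentially self-adjoint \cite{MvN,Nel}; see \cite{Bor} for its use on random graphs. We prove both lemmas directly.

\section{Roadmap for the proof of Theorem \ref{thm:main}}

\subsection{Connection between Toeplitz matrices and the operators \texorpdfstring{$\Delta(x)$}{Delta(x)}}

Consider the symbol of $T_N$ and its samples along a grid of mesh $1/(2N)$:
\[
f_N(\theta)=\sum_{|j|<N}b_{|j|}e^{2\pi ij\theta},\qquad
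x^N(\theta)=\Bigl(f_N\Bigl(\theta+\frac{k}{2N}\Bigr)\Bigr)_{k\in\Z},\qquad\theta\in\TT.
\]
The sequence $x^N(\theta)$ is real and bounded, so it lies in $\cH_0$.

\begin{prop}\label{prop:identity}
For any real numbers $b_0,\dots,b_{N-1}$,
\[
\mu_{T_N}=\int_\TT\nu_{\Delta(x^N(\theta)),u}\,d\theta .
\]
\end{prop}

\begin{proof}
Fix $\theta$ and write $\Delta=\Delta(x^N(\theta))$. Conjugation by $\fF$ turns $\diag((e^{2\pi iks})_k)$ into the translation $g\mapsto g(\cdot+s)$. Hence, if $g\in L^2(\TT)$ vanishes on $[1/2,1)$,
\begin{equation}\label{eq:translate}
(\fF\Delta\fF^{-1}g)(t)=\1_{[0,1/2)}(t)\sum_{|j|<N}b_{|j|}e^{2\pi ij\theta}\,g\Bigl(t+\frac j{2N}\Bigr).
\end{equation}
Let $I_m=[\frac m{2N},\frac{m+1}{2N})$, taken modulo one, and define an isometry $J:\CC^N\to\lz$ by
\[
\fF Jw=\sqrt{2N}\sum_{m\in[N]}e^{-2\pi im\theta}w_m\1_{I_m}.
\]
In \eqref{eq:translate} take $g=\fF Jw$ and $t\in I_m$ with $m\in[N]$. The point $t+j/(2N)$ lies in $I_n$, where $n=m+j$. Since $-N<n<2N$, the function $g$ vanishes there unless $n\in[N]$. The right side of \eqref{eq:translate} is therefore
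\[
\sqrt{2N}\sum_{n\in[N]}b_{|n-m|}e^{2\pi i(n-m)\theta}e^{-2\pi in\theta}w_n
=\sqrt{2N}\,e^{-2\pi im\theta}(T_Nw)_m .
\]
Thus $\Delta J=JT_N$, and so $(\Delta-z)^{-1}J=J(T_N-z)^{-1}$ for $z\notin\R$.

Since $\fF u=\sqrt2\,\1_{[0,1/2)}$, we have $u=Jw^\theta$ with $w^\theta=N^{-1/2}(e^{2\pi im\theta})_{m\in[N]}$. If $(v_j)$ is an orthonormal eigenbasis of $T_N$, it follows that
\[
\nu_{\Delta,u}=\nu_{T_N,w^\theta}=\sum_{j\in[N]}|\langle v_j,w^\theta\rangle|^2\,\delta_{\lambda_j(T_N)}.
\]
By Parseval's identity, each weight has integral $1/N$ over $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition~\ref{prop:identity} shows that $\mu_{T_N}$ and $\nu_\ct$ are averages of one and the same function $x\mapsto\nu_{\Delta(x),u}$ under two laws on $\cH_0$. It remains to see that the laws converge and that the function is continuous.

\begin{prop}\label{prop:symbol}
One can realize $\omega$ and a copy of each $T_N$ on a single probability space so that the following holds almost surely. The law of $x^N(\theta)$, for $\theta$ uniform on $\TT$, converges weakly on $\cH$ to the law of $\varrho$ under $\P^\omega$.
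\end{prop}

\begin{prop}\label{prop:cont}
The set $\cH_0$ is Borel, and $x\mapsto\nu_{\Delta(x),u}$ is continuous on $(\cH_0,\|\cdot\|_\cH)$.
\end{prop}

To deduce the theorem, fix an outcome for which the convergence in Proposition~\ref{prop:symbol} holds and $\Gamma_j/j\to1$. By Proposition~\ref{prop:limit}, the limit law is carried by $\cH_0$, as are the laws of $x^N(\theta)$. The open subsets of $\cH_0$ are its intersections with open subsets of $\cH$. By the portmanteau theorem \cite[Theorem 2.1]{Bil}, the laws therefore converge weakly on $\cH_0$ as well. For bounded continuous $g:\R\to\R$, Propositions~\ref{prop:identity} and~\ref{prop:cont} now give
\[
\int g\,d\mu_{T_N}=\int_\TT\Bigl(\int g\,d\nu_{\Delta(x^N(\theta)),u}\Bigr)d\theta
\;\longrightarrow\;\E^\omega\int g\,d\nu_{\Delta(\varrho),u}=\int g\,d\nu_\ct^\omega .
\]
So in this coupling $\mu_{T_N}\to\nu_\ct$ weakly, almost surely. Bounded convergence yields $\E\phi(\mu_{T_N})\to\E\phi(\nu_\ct)$. \qed

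\subsection{Organization of the paper}

Section~\ref{sec:symbol} proves Proposition~\ref{prop:symbol} and involves no operators. Section~\ref{sec:operator} proves Propositions~\ref{prop:cont} and~\ref{prop:limit}. The two sections are independent of each other.

\section{Convergence of the sampled symbol}\label{sec:symbol}

We first construct the entries of $T_N$ from $\omega$.

\begin{lemma}\label{lem:coupling}
On a probability space carrying $\omega$, one can define for every $N$ a copy of $(b_k)_{k\in[N]}$ and a permutation $\sigma_N$ of $[N]$ such that, almost surely,
\begin{gather}
\frac{\sigma_N(j)}{2N}\to\zeta_j\quad\text{and}\quad|b_{\sigma_N(j)}|\to\Gamma_j^{-1/\alpha}\qquad\text{for every }j\ge0,\label{eq:head}\\
\lim_{K\to\infty}\ \sup_N\sum_{K\le j<N}b_{\sigma_N(j)}^2=0.\label{eq:rest}
\end{gather}
\end{lemma}

\begin{proof}
For $j\in[N]$ set
\[
\sigma_N(j)=\#\{l\in[N]:\zeta_l<\zeta_j\},\qquad
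|b_{\sigma_N(j)}|=\frac{q(\Gamma_j/\Gamma_N)}{q(1/N)} .
\]
The ratios $(\Gamma_j/\Gamma_N)_{j\in[N]}$ are distributed as the order statistics of $N$ independent uniform variables on $(0,1)$, and $\sigma_N$ is a uniform permutation independent of them. The function $q$ sends the uniform law to the law of $|a_0|$. Hence $(|b_k|)_{k\in[N]}$ has the required law. Using extra randomness, draw the signs from their conditional law given these absolute values.

The law of large numbers gives the first limit in \eqref{eq:head}, and also $\Gamma_N/N\to1$. The generalized inverse of a nondecreasing regularly varying function of index $\alpha>0$ is regularly varying of index $1/\alpha$ \cite[Proposition 0.8]{Res}. Applied to $t\mapsto1/\P(|a_0|\ge t)$, this says that
\begin{equation}\label{eq:rv}
\lim_{s\downarrow0}\frac{q(\lambda s)}{q(s)}=\lambda^{-1/\alpha},\qquad\lambda>0.
\end{equation}
The convergence is locally uniform in $\lambda$, because $q$ is nonincreasing. Taking $s=1/N$ and $\lambda=N\Gamma_j/\Gamma_N\to\Gamma_j$ gives the second limit in \eqref{eq:head}.

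For \eqref{eq:rest}, pick $\gamma\in(1/2,1/\alpha)$. By \eqref{eq:rv} there is $s_0\in(0,1/2)$ such that $q(2s)\le2^{-\gamma}q(s)$ for $s\le s_0$. If $\lambda\ge1/s_0$ and $\lambda s<1$, we may apply this inequality $m=\lfloor\log_2(\lambda s_0)\rfloor$ times, and we get
\[
q(\lambda s)\le q(2^ms)\le(\lambda s_0/2)^{-\gamma}q(s).
\]
Since $\Gamma_j/j\to1$, there is $\kappa=\kappa(\omega)>0$ with $N\Gamma_j/\Gamma_N\ge\kappa j$ for all $j,N\ge1$. Thus $|b_{\sigma_N(j)}|\le(\kappa s_0j/2)^{-\gamma}$ whenever $1/(\kappa s_0)\le j<N$. This bound is square summable in $j$ and does not depend on $N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:symbol}}

Fix an outcome for which \eqref{eq:head} and \eqref{eq:rest} hold, $\Gamma_j/j\to1$, and the $\zeta_j$ are linearly independent over $\Z$. Almost every outcome has these properties. For the rest of this proof, only the uniform variables $\theta$ and $(U_j)$ are random.

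Fix $K\ge1$. Let $\varrho^K$ consist of the terms $j<K$ in \eqref{eq:rho}. Let $x^{N,K}$ be the part of $x^N=x^N(\theta)$ that comes from the frequencies $\pm\sigma_N(j)$, $j<K$, of $f_N$. For large $N$ these frequencies are nonzero, and
\[
x^{N,K}_k=2\sum_{j<K}|b_{\sigma_N(j)}|\cos\Bigl(2\pi\Bigl(V_{N,j}+k\frac{\sigma_N(j)}{2N}\Bigr)\Bigr),\qquad
V_{N,j}=\sigma_N(j)\theta+\tfrac12\1_{\{b_{\sigma_N(j)}<0\}}\in\TT .
\]
If $h\in\Z^K\setminus\{0\}$, then $\sum_jh_j\sigma_N(j)/(2N)\to\sum_jh_j\zeta_j\ne0$. So for large $N$ the integer $\sum_jh_j\sigma_N(j)$ is nonzero, and
\[
\E\exp\Bigl(2\pi i\sum_{j<K}h_jV_{N,j}\Bigr)=0 .
\]
Trigonometric polynomials are dense in $C(\TT^K)$, so $(V_{N,j})_{j<K}$ converges in law to $(U_j)_{j<K}$; this is Weyl's criterion. By dominated convergence, the map
\[
(\beta,\xi,t)\longmapsto\Bigl(2\sum_{j<K}\beta_j\cos\bigl(2\pi(t_j+k\xi_j)\bigr)\Bigr)_{k\in\Z}
\]
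is continuous from $\R^K\times\R^K\times\TT^K$ to $\cH$. Together with \eqref{eq:head}, this shows that $x^{N,K}$ converges in law to $\varrho^K$ in $\cH$.

The remainders are sums of orthogonal terms in each coordinate $k$. With $C=2\sum_k(1+k^2)^{-1}$, we obtain
\[
\E\|x^N-x^{N,K}\|_\cH^2\le C\sum_{K\le j<N}b_{\sigma_N(j)}^2,\qquad
\E\|\varrho-\varrho^K\|_\cH^2=C\sum_{j\ge K}\Gamma_j^{-2/\alpha}.
\]
Therefore, for every bounded $1$-Lipschitz function $G:\cH\to\R$,
\[
\limsup_{N\to\infty}|\E G(x^N)-\E G(\varrho)|
\le\Bigl(C\sup_N\sum_{K\le j<N}b_{\sigma_N(j)}^2\Bigr)^{1/2}+\Bigl(C\sum_{j\ge K}\Gamma_j^{-2/\alpha}\Bigr)^{1/2}.
\]
The right side tends to zero as $K\to\infty$, by \eqref{eq:rest} and because $2/\alpha>1$. Bounded Lipschitz functions determine weak convergence, so the proof is complete. \qed

\section{Continuity and self-adjointness}\label{sec:operator}

We use the basic criterion for essential self-adjointness \cite[Theorem VIII.3 and its corollary]{RS}. A symmetric operator $A$ with domain $\cC$ is essentially self-adjoint if and only if $(A-z)\cC$ is dense for both $z=i$ and $z=-i$. In that case $(A-z)\cC$ is dense for every $z\notin\R$.

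For $x\in\cH$ and $z=\pm i$, let $Q_z(x)$ be the orthogonal projection onto $((\Delta(x)-z)\cC)^\perp$. The criterion reads
\begin{equation}\label{eq:criterion}
\cH_0=\{x\in\cH:Q_i(x)=Q_{-i}(x)=0\}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:cont}}

Let $z=\pm i$. The vectors $(\Delta(x)-z)e_l$, $|l|\le n$, are linearly independent because $\Delta(x)$ is symmetric, and they are continuous in $x$ by \eqref{eq:bound}. The projection onto their span is thus continuous in $x$, and it converges strongly to $I-Q_z(x)$ as $n\to\infty$. Hence the entries of $Q_z(x)$ are Borel functions of $x$, and $\cH_0$ is Borel by \eqref{eq:criterion}.

Now let $y\to x$ within $\cH_0$, and let $z\notin\R$. If $w=(\Delta(x)-z)v$ with $v\in\cC$, then by \eqref{eq:bound},
\[
\bigl\|(\Delta(y)-z)^{-1}w-(\Delta(x)-z)^{-1}w\bigr\|_2
=\bigl\|(\Delta(y)-z)^{-1}\Delta(x-y)v\bigr\|_2
\le\frac{C_v\|x-y\|_\cH}{|\mathrm{Im}\,z|}\to0 .
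\]
Such vectors $w$ are dense and the resolvents have norm at most $1/|\mathrm{Im}\,z|$, so the left side tends to zero for $w=u$ too. The Stieltjes transform of $\nu_{\Delta(y),u}$ therefore converges pointwise to that of $\nu_{\Delta(x),u}$, which implies weak convergence. \qed

\subsection{Proof of Proposition \ref{prop:limit}}

The only properties of $\varrho$ that matter are stationarity and a finite second moment.

\begin{lemma}\label{lem:sa}
If $X=(X_k)_{k\in\Z}$ is a stationary real sequence with $\E X_0^2<\infty$, then $X\in\cH_0$ almost surely.
\end{lemma}

\begin{proof}
We have $\E\|X\|_\cH^2<\infty$, so $X\in\cH$ almost surely. Fix $z=\pm i$ and write $\Delta=\Delta(X)$ and $Q=Q_z(X)$. The shift of $\lz$ preserves $\cC$ and commutes with $\Pi$, so shifting $X$ conjugates both $\Delta$ and $Q$ by the shift. The joint law of the two Hermitian arrays $\Delta(k,l)$ and $Q(k,l)$ is therefore invariant under $(k,l)\mapsto(k+1,l+1)$.

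By the definition of $Q$ we have $Q(\Delta-z)e_0=0$. Taking the inner product with $e_0$ and then the expectation gives
\begin{equation}\label{eq:trace}
z\,\E Q(0,0)=\sum_{k\in\Z}m_k,\qquad m_k=\E[Q(0,k)\Delta(k,0)].
\end{equation}
Fubini's theorem applies because $\sum_k|Q(0,k)\Delta(k,0)|\le\|\Delta e_0\|_2$, which is integrable by \eqref{eq:bound}. Shifting both indices by $-k$, we find
\[
m_k=\E[Q(-k,0)\Delta(0,-k)]=\overline{m_{-k}} .
\]
So the sum in \eqref{eq:trace} is real, while $z\,\E Q(0,0)$ is purely imaginary. Both must vanish. Hence $\E\|Qe_k\|_2^2=\E Q(k,k)=\E Q(0,0)=0$ for every $k$, and $Q=0$ almost surely. Now apply \eqref{eq:criterion}.
\end{proof}

Fix $\omega$ with $\Gamma_j/j\to1$. Under $\P^\omega$, the terms of \eqref{eq:rho} are independent and centered, and their variances add up to $2\sum_j\Gamma_j^{-2/\alpha}<\infty$. So for each $k$ the series converges almost surely and in $L^2$. Replacing every $U_j$ by $U_j+\zeta_j$ preserves $\P^\omega$ and turns $(\varrho_k)_k$ into $(\varrho_{k+1})_k$. Thus $\varrho$ is stationary, and Lemma~\ref{lem:sa} gives $\varrho\in\cH_0$ almost surely. \qed

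\end{document}
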